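\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\usepackage[enableskew,vcentermath]{youngtab}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Fw}{\ensuremath{(\Rightarrow)}}
\newcommand{\Bw}{\ensuremath{(\Leftarrow)}}

\title{A Bender--Knuth bijection for the content formula for skew
  semistandard Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short bijective proof of the content formula relating the
  semistandard Young tableaux of a skew shape to the reverse tableaux of that
  shape with bounded entries. The bijection reverses the order of the alphabet
  by Bender--Knuth moves, each altered on a single diagonal. It replaces both
  stages of Rubey's bijection and needs no jeu de taquin.
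\end{abstract}

\section{Introduction}
This note gives a short bijective proof of the identity
\begin{equation}\label{eq:main}
  \sum_{\substack{R\text{ reverse SSYT}\\ \text{of shape }\lambda/\mu\\
                  R_{ij}\le a+\mu_i-i}} q^{n(R)}
  =\bigg(\sum_{\substack{P\text{ SSYT}\\ \text{of shape }\lambda/\mu}}
        q^{n(P)}\bigg)\prod_{\rho\in\lambda/\mu}\big(1-q^{a+c(\rho)}\big),
\end{equation}
which holds for every integer $a$ such that $a+c(\rho)$ is positive throughout
$\lambda/\mu$. It goes back to Billey, Jockusch and
Stanley~\cite[Theorem~3.1]{BJS}, and we state it in the corrected form used
in~\cite{Rubey}. Stanley's request for a bijective
proof~\cite[Exercise~7.102~b]{EC2} was answered by Rubey~\cite{Rubey} with two
jeu de taquin algorithms. The proof below rests on one lemma about fillings
with two letters and uses no outside results. Our notation follows
\cite{Rubey}, apart from the terms `level' and `weight of a pair'.

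\begin{dfn}
  Let $\mu\subseteq\lambda$ be partitions, padded with zeros as needed. The
  \emph{skew diagram} $\lambda/\mu$ is the set of cells $(i,j)$ with
  $\mu_i<j\le\lambda_i$, where the row index $i$ increases downwards. The cell
  $\rho=(i,j)$ has \emph{content} $c(\rho)=j-i$ and \emph{level}
  $\ell(\rho)=a+c(\rho)$. Thus levels are positive, go up by one with each
  step to the right, and go down by one with each step downwards.

  A \emph{tabloid} $T$ assigns a non-negative integer $T_\rho$ to each cell of
  $\lambda/\mu$. Its \emph{norm} and its \emph{content weight} are
  \[
    n(T)=\sum_\rho T_\rho\qquad\text{and}\qquad
    w_c(T)=\sum_\rho \ell(\rho)\,T_\rho .
  \]
  The \emph{weight} of a pair $(U,T)$ of tabloids is $n(U)+w_c(T)$.

  A tabloid is a \emph{semistandard Young tableau} (SSYT) if it increases
  weakly from left to right and strictly from top to bottom. It is a
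  \emph{reverse SSYT} if it decreases weakly from left to right and strictly
  from top to bottom.
\end{dfn}

\section{A bijective proof of Identity~\ref{eq:main}}
The first cell of row $i$ has level $a+\mu_i-i+1$. Along a row of a reverse
SSYT $R$ the entries weakly decrease while the levels increase. Hence the bound
in~\eqref{eq:main} says precisely that $R_\rho<\ell(\rho)$ for all cells
$\rho$, and we call such an $R$ \emph{bounded}. (These are the content tableaux
of Corteel and Kim~\cite{CK}.) Dividing by the product and expanding the
geometric series turns~\eqref{eq:main} into
\[
  \sum_{P\text{ SSYT}} q^{n(P)}
  =\sum_{\substack{R\text{ bounded reverse SSYT}\\ T\text{ tabloid}}}
     q^{n(R)+w_c(T)} .
\]
As in~\cite{Rubey}, the task is therefore to match the SSYT of norm $N$ with
the pairs $(R,T)$ of weight $N$.

Rubey first turns $P$ into a reverse SSYT by evacuation. He then extracts $T$
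by modified jeu de taquin slides, of the kind Krattenthaler introduced for the
hook-content formula~\cite{Kratt98,Kratt99}. For each stage, and in each
direction, one has to show that successive sliding paths do not cross. The
power series identity can also be obtained by comparing two Jacobi--Trudi
determinants (see~\cite[Proposition~1.2]{CK} for the version with $q=1$), but
that argument presupposes the determinant formulas and gives no direct
bijection.

We instead reverse the order of the alphabet, two neighbouring letters at a
time. The basic move is that of Bender and Knuth~\cite{BK}, in the form in
which the letters keep their names and change places in the order, as in
tableau switching~\cite{BSS}. It is known that evacuation can be assembled from
such moves~\cite{KB}, and Fomin and Stanley~\cite{FS} proved a related formula
for Schubert polynomials algebraically by commuting neighbouring factors. What
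we add is one exceptional rule: when the letters $f<e$ change places, on the
diagonal of level $e-f$ letters $e$ are traded for letters $f$, and the
difference is recorded in $T$.

Given a tabloid $U$ and letters $f<e$, call a cell \emph{free} if it contains
one of $e$ and $f$ and the other letter does not occur in its column. The free
cells of a row form its \emph{block}. We write $f^re^s$ for $r$ letters $f$
followed by $s$ letters $e$. Lemma~\ref{l:move} will show that blocks always
have the forms stated in the algorithms.

\begin{thm}\label{t:main}
  For every $N\ge0$, the maps \Fw\ and \Bw\ below are mutually inverse
  bijections between the SSYT $P$ of shape $\lambda/\mu$ with $n(P)=N$ and the
  pairs $(R,T)$ of shape $\lambda/\mu$, where $R$ is a reverse SSYT with
  $R_{ij}\le a+\mu_i-i$, $T$ is any tabloid, and $n(R)+w_c(T)=N$.
\end{thm}

\begin{itemize}
\item[\Fw] Start with $U=P$ and $T=0$.
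\item[] FOR $e=N,N-1,\dots,1$ and, for each $e$, FOR $f=e-1,e-2,\dots,0$,
  perform the \emph{forward $(e,f)$-move}:
  \begin{itemize}
  \item[] In each column containing both $e$ and $f$, exchange these entries.
  \item[] In each block $f^re^s$ without a cell of level $e-f$, write
    $e^sf^r$.
  \item[] In each block $f^re^s$ with a cell $\rho$ of level $e-f$, write
    $f^{r+s}$ and add $s$ to $T_\rho$.
  \end{itemize}
\item[] Return $(R,T)=(U,T)$.

\item[\Bw] Start with $U=R$ and the given $T$.
\item[] FOR $e=1,2,\dots,N$ and, for each $e$, FOR $f=0,1,\dots,e-1$,
  perform the \emph{backward $(e,f)$-move}:
  \begin{itemize}
  \item[] In each column containing both $e$ and $f$, exchange these entries.
  \item[] In each block $e^sf^r$ without a cell of level $e-f$, write
    $f^re^s$.
  \item[] In each block with a cell $\rho$ of level $e-f$, let $m$ be the
    number of its cells weakly to the right of $\rho$, and let
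    $s=\min(m,T_\rho)$. Change the last $s$ entries from $f$ to $e$ and
    subtract $s$ from $T_\rho$.
  \end{itemize}
\item[] Return $P=U$.
\end{itemize}

To prove the theorem we describe the pairs $(U,T)$ that occur between two
moves. For $0\le f\le e$, let $\prec_{e,f}$ be the total order that lists the
non-negative integers, from earlier to later, as
\[
  \dots,\ e+2,\ e+1,\qquad 0,\ 1,\ \dots,\ f-1,\qquad e,\qquad
  f,\ f+1,\ \dots,\ e-1 .
\]
The second group is empty if $f=0$, and the last group is empty if $f=e$.

\begin{dfn}
  A pair $(U,T)$ of tabloids is \emph{admissible} for a total order $\prec$ if
  \begin{itemize}
  \item[(i)] with respect to $\prec$, the entries of $U$ increase weakly along
    rows and strictly down columns,
  \end{itemize}
  and every cell $\rho$, with $u=U_\rho$ and $\ell=\ell(\rho)$, satisfies:
  \begin{itemize}
  \item[(ii)] if $u\ge\ell$, then $u-\ell\prec u$;
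  \item[(iii)] if $T_\rho>0$, then $u+\ell\prec u$.
  \end{itemize}
\end{dfn}

\begin{lem}\label{l:move}
  Let $0\le f<e$. The forward $(e,f)$-move is a weight-preserving bijection
  from the pairs admissible for $\prec_{e,f+1}$ to the pairs admissible for
  $\prec_{e,f}$. Its inverse is the backward $(e,f)$-move.
\end{lem}

\begin{proof}
  Call the two orders \emph{old} and \emph{new}, and put $d=e-f$. The letters
  $e$ and $f$ are neighbours in both orders, with $f$ first in the old one and
  $e$ first in the new one. No other comparison changes.

  Take a pair that is admissible for either order, and let $S$ be the set of
  cells where $U$ contains $e$ or $f$. Fix $S$ and all entries of $U$ and $T$
  outside $S$; the moves do not alter these. A condition involving a cell
  outside $S$ depends neither on which of the two orders is used nor on how
  $S$ is filled with $e$ and $f$. So it suffices to match the old fillings of
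  $S$ with the new ones.

  In both orders, the letters coming after $e$ and $f$ are exactly the
  integers strictly between $f$ and $e$. Hence, on $S$, condition (ii) only
  excludes the letter $e$ from the levels below $d$, and in the new order also
  from level $d$. Condition (iii) only forces $T_\rho=0$ for the letter $f$ on
  the levels below $d$, and in the old order also on level $d$. The permitted
  values of $(U_\rho,T_\rho)$ are thus the following, with $t\ge0$ arbitrary:
  \[
    \begin{array}{c|ccc}
      & \ell(\rho)<d & \ell(\rho)=d & \ell(\rho)>d\\ \hline
      \text{old} & (f,0) & (f,0),\ (e,t) & (f,t),\ (e,t)\\
      \text{new} & (f,0) & (f,t)         & (f,t),\ (e,t)
    \end{array}
  \]

  By (i), $S$ meets each row in consecutive cells, and each column in nothing,
  a free cell, or a vertical domino. Suppose that $(i,j),(i+1,j)$ is a domino
  and $(i,k)\in S$ with $k<j$. Then $(i+1,k)$ is a cell of $\lambda/\mu$ whose
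  entry lies between those of $(i,k)$ and $(i+1,j)$, so it belongs to $S$.
  Thus every cell of $S$ to the left of a domino top is a domino top.
  Symmetrically, every cell of $S$ to the right of a domino bottom is a domino
  bottom. Each row of $S$ therefore consists of domino tops, then the block,
  then domino bottoms. Consequently (i) holds on $S$ if and only if the earlier
  letter is above the later one in each domino, and the earlier letters are to
  the left of the later ones in each block. We may thus treat each domino and
  each block separately, using the table.

  \smallskip\noindent\emph{A domino.} Let its bottom have level $k$, so that
  its top has level $k+1$. An old filling has $e$ at the bottom and needs
  $k\ge d$. A new filling has $e$ at the top and needs $k+1>d$, which is the
  same condition. When it holds, both entries of $T$ are unrestricted in both
  orders. Exchanging the two letters is therefore a bijection.

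  \smallskip\noindent\emph{A block without a cell of level $d$.} Its levels are
  all below $d$ or all above $d$. In the first case, every cell carries $(f,0)$
  in both orders. In the second, the old fillings are the words $f^re^s$, the
  new fillings are the words $e^sf^r$, and $T$ is unrestricted. In both cases
  $f^re^s\mapsto e^sf^r$ is a bijection.

  \smallskip\noindent\emph{A block with a cell $\rho$ of level $d$.} In both
  orders, the cells to the left of $\rho$ carry $(f,0)$, and $T$ is
  unrestricted to the right of $\rho$. Let $m$ be the number of cells of the
  block weakly to the right of $\rho$. An old filling ends in $s\le m$ letters
  $e$, and $t=T_\rho$ must be zero unless $s=m$. So $(s,t)$ runs through the
  list
  \[
    (0,0),\ (1,0),\ \dots,\ (m,0),\ (m,1),\ (m,2),\ \dots
  \]
  A new filling has the later letter $f$ in $\rho$, hence consists of letters
  $f$ only, and $T_\rho$ is any integer $t'\ge0$. The forward move sends
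  $(s,t)$ to $t'=s+t$. This maps the list bijectively onto $0,1,2,\dots$, and
  the inverse, given by $s=\min(m,t')$, is the backward move.

  \smallskip
  In the last case $n(U)$ falls by $s(e-f)=sd$ and $w_c(T)$ rises by
  $s\,\ell(\rho)=sd$. In the other cases the letters are only permuted and $T$
  is unchanged. So the weight is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  For $e\ge1$ the orders $\prec_{e,0}$ and $\prec_{e-1,e-1}$ coincide. By the
  lemma, the moves of \Fw\ therefore compose to a bijection from the pairs of
  weight $N$ admissible for $\prec_{N,N}$ to the pairs of weight $N$ admissible
  for $\prec_{0,0}$, and the moves of \Bw\ compose to its inverse. It remains
  to identify these two sets.

  In a pair of weight $N$, all entries of $U$ lie in $\{0,\dots,N\}$, where
  $\prec_{N,N}$ is the usual order. So (i) says that $U$ is an SSYT, and (ii)
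  holds automatically. If $T_\rho>0$, then (iii) requires
  $U_\rho+\ell(\rho)>N$, which is impossible in weight $N$. Hence the first set
  consists of the pairs $(P,0)$ with $P$ an SSYT of norm $N$.

  The order $\prec_{0,0}$ is the reverse of the usual order. So (i) says that
  $U$ is a reverse SSYT, (ii) says that $U_\rho<\ell(\rho)$ for all $\rho$, and
  (iii) holds automatically. Hence the second set consists of all pairs $(R,T)$
  of weight $N$ with $R$ a bounded reverse SSYT.
\end{proof}

\begin{rmk}
  If all levels exceed $N$, then the exceptional rule never applies, $T$ stays
  zero, and every reverse SSYT of norm $N$ is bounded. In this case \Fw\ is a
  norm-preserving bijection from SSYT to reverse SSYT. Composing its inverse
  with \Fw\ for the given $a$, we match reverse SSYT $Q$ with pairs $(R,T)$ so
  that $n(Q)=n(R)+w_c(T)$. Thus we also obtain correspondences of both kinds
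  constructed in~\cite[Theorems~2.1 and~2.2]{Rubey}.
\end{rmk}

\appendix
\renewcommand\thesection{Appendix \Alph{section}:}
\section{A worked example}
We take the example of~\cite{Rubey}, with shape $(4,4,4,3)/(2,2,1)$ and $a=6$:
\[
  P=\young(::01,::17,:149,299)\,,\qquad\text{with levels}\quad
  \young(::89,::78,:567,345)\,.
\]
A forward $(e,f)$-move does nothing if $e$ does not occur in $U$, so we may
begin with $e=9$. The table lists all moves that change the pair. Tabloids are
written row by row from the top, with slashes between the rows.
\[
  \begin{array}{c|c|c|c|c}
    (e,f) & U & T & n(U) & w_c(T)\\ \hline
    \text{start} & 01/17/149/299 & 00/00/000/000 & 43 & 0\\
    (9,7) & 01/19/147/299 & 00/00/000/000 & 43 & 0\\
    (9,5) & 01/19/147/255 & 00/00/000/020 & 35 & 8\\
    (9,1) & 09/11/147/255 & 00/00/000/020 & 35 & 8\\
    (9,0) & 00/11/147/255 & 01/00/000/020 & 26 & 17\\
    (7,4) & 00/11/174/255 & 01/00/000/020 & 26 & 17\\
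    (7,1) & 00/71/114/255 & 01/00/000/020 & 26 & 17\\
    (7,0) & 70/01/114/255 & 01/00/000/020 & 26 & 17\\
    (5,2) & 70/01/114/222 & 01/00/000/220 & 20 & 23\\
    (4,1) & 70/04/111/222 & 01/00/000/220 & 20 & 23\\
    (4,0) & 74/00/111/222 & 01/00/000/220 & 20 & 23\\
    (2,1) & 74/00/221/211 & 01/00/000/220 & 20 & 23\\
    (2,0) & 74/20/201/211 & 01/00/000/220 & 20 & 23\\
    (1,0) & 74/21/210/210 & 01/00/000/220 & 20 & 23
  \end{array}
\]
For instance, in the $(5,2)$-move the bottom row is the block $255$, and its
first cell has level $5-2=3$. The block becomes $222$, and the entry of $T$ in
that cell grows by $2$. The result is
\[
  R=\young(::74,::21,:210,210)\,,\qquad T=\young(::01,::00,:000,220)\,.
\]
Read upwards, the table shows \Bw. Rubey's bijection sends the same $P$ to a
pair with $n(R)=19$, so the two bijections are different.

\section{All tableaux of shape $(3,2)/(1)$ and norm $5$, for $a=2$}
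Here the levels are $34/12$. The fourteen SSYT are matched with the fourteen
pairs of weight $5$ as follows.
\[
  \begin{array}{c|cc}
    P & R & T\\ \hline
    00/05 & 10/00 & 00/02\\
    00/14 & 10/00 & 00/21\\
    00/23 & 10/00 & 00/40\\
    03/11 & 10/00 & 10/10\\
    04/01 & 10/00 & 01/00\\
    01/13 & 11/00 & 00/11\\
    01/22 & 11/00 & 00/30
  \end{array}
  \qquad\qquad
  \begin{array}{c|cc}
    P & R & T\\ \hline
    11/03 & 11/00 & 10/00\\
    02/03 & 20/00 & 00/11\\
    02/12 & 20/00 & 00/30\\
    03/02 & 20/00 & 10/00\\
    01/04 & 21/00 & 00/01\\
    11/12 & 21/00 & 00/20\\
    12/02 & 22/00 & 00/10
  \end{array}
\]

\end{document}
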